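\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\textbf{Positive solutions of the Choquard equation:\\
uniqueness and nondegeneracy by invariant cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
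We give a short proof that the Choquard equation
$-\Delta u+u=(I_\alpha*u^p)u^{p-1}$ in $\RN$, $N\ge3$, has exactly one positive
$H^1$-solution up to translations, and that this solution is nondegenerate and
has Morse index one. A single argument covers all $\alpha\in[2,N)$ and
$\frac{N+\alpha}N<p<\frac{N+\alpha}{N-2}$. It recovers the theorem of Xia, Zhang
and Zhang and also settles the case $\alpha>2$, $p<2$, which they left open.
Given two radial solutions, we maximize over an invariant cone to find a third
that is log-convex in $|x|^2$ and has a monotone quotient with each of them. The
Pohozaev identity then makes all three equal. The linearized operator is studied
only after uniqueness is known.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns positive solutions $u\in H^1(\RN)$ of the Choquard equation
\begin{equation}\label{eq:choquard}
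 -\Delta u+u=(I_\alpha*|u|^p)|u|^{p-2}u\qquad\text{in }\RN .
\end{equation}
Here $N\ge3$, $0<\alpha<N$, and $I_\alpha$ is the Riesz kernel
\[
 I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}2)}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}\,|x|^{\alpha-N}.
\]
For $N=3$ and $\alpha=p=2$, the equation describes Pekar's polaron and is also
known as the Schr\"odinger--Newton equation; its history is surveyed in
\cite{MVS17}. Moroz and Van Schaftingen \cite{MVS13} constructed ground states
in the optimal range
\begin{equation}\label{eq:p-range}
 \frac{N+\alpha}N<p<\frac{N+\alpha}{N-2}.
\end{equation}

The stability theory of standing waves and the construction of concentrating
solutions both depend on the linearization at a positive solution,
\[
 L_{+,u}\phi=-\Delta\phi+\phi-(p-1)(I_\alpha*u^p)u^{p-2}\phi
 -p\,u^{p-1}I_\alpha*(u^{p-1}\phi),
\]
which is bounded from $H^1(\RN)$ to $H^{-1}(\RN)$. Its Morse index
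$i_-(L_{+,u})$ is the largest dimension of a subspace of $H^1(\RN)$ on which its
quadratic form is negative definite. The solution is called nondegenerate if
$\ker L_{+,u}$ is spanned by the derivatives $\partial_{x_j}u$.

For $\alpha=p=2$, uniqueness goes back to Lieb \cite{Lieb}, with later work by
Choquard, Stubbe and Vuffray \cite{CSV} and by Ma and Zhao \cite{MZ}.
Nondegeneracy is due to Lenzmann \cite{Lenzmann} and to Wei and Winter \cite{WW}.
Two recent papers treat wide ranges of parameters. Xia, Zhang and Zhang
\cite{XZZ} prove uniqueness, nondegeneracy and Morse index one under
\eqref{eq:p-range} when
\begin{equation}\label{eq:XZZ-range}
 \alpha=2,\qquad\text{or}\qquad 2<\alpha<N\ \text{ and }\ p\ge2 .
\end{equation}
Fan, Li and Zhang \cite{FLZ} obtain the same conclusions for $p\ge2$ and every
$\alpha\in(0,N)$, in all dimensions.

Both papers begin by proving a spectral gap at an arbitrary positive solution,
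and then deduce uniqueness by a global argument. In \cite{XZZ} the gap comes
from a Schur complement analysis, supplemented for $p<2$ by far-field
asymptotics and a study of the Newtonian ODE system; the global step is a
mountain pass on the Nehari manifold. In \cite{FLZ} the global step is a
continuation to $\alpha=N$, which rests on a priori bounds and on Kwong's
theorem \cite{Kwong}. We reverse the order. Uniqueness is proved directly. The
solution is then a ground state, and most of the spectral information follows
from that fact.

Our starting point is the following symmetry theorem of \cite{XZZ,FLZ}; for
$p\ge2$ see also \cite{MZ,BSR}. We include a proof.

\begin{Theorem}\label{thm:symmetry}
Let $N\ge3$ and $0<\alpha<N$, and assume \eqref{eq:p-range}. Every positive
$H^1$-solution of \eqref{eq:choquard} is radial about some point, and its radial
derivative is negative away from that point.
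\end{Theorem}

The main result is as follows.

\begin{Theorem}\label{thm:main}
Let $N\ge3$ and $2\le\alpha<N$, and assume \eqref{eq:p-range}. Up to
translations, \eqref{eq:choquard} has exactly one positive solution
$u\in H^1(\RN)$. It satisfies
\[
 i_-(L_{+,u})=1,\qquad
 \ker L_{+,u}=\operatorname{span}\{\partial_{x_1}u,\dots,\partial_{x_N}u\}.
\]
\end{Theorem}

This contains the range \eqref{eq:XZZ-range}. The case $\alpha>2$, $p<2$ is
stated as open in \cite{XZZ} and, as far as we know, is new. Our method does not
reach $\alpha<2$.

Nonnegative solutions are the fixed points of
$Tv=(-\Delta+1)^{-1}\bigl((I_\alpha*v^p)v^{p-1}\bigr)$. The proof has three steps.

\emph{Step 1: Invariant cones.} The map $T$ preserves two properties of a radial
function $v$: that $v/u$ is nonincreasing, where $u$ is a given radial solution,
and that $\log v$ is convex in $|x|^2$. Every nontrivial closed convex cone
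preserved by $T$ contains a solution. Hence, for any radial solutions $u_1,u_2$,
there is a solution $v$, log-convex in $|x|^2$, with $v/u_1$ and $v/u_2$
nonincreasing.

\emph{Step 2: Comparison.} By the Pohozaev identity, the quotient
$\int|\nabla u|^2/\int u^2$ has the same value for all solutions. An integration
by parts shows that it would be strictly larger for $v$ than for $u_i$ unless
$v=u_i$. This proves uniqueness.

\emph{Step 3: Linearization.} The solution is a ground state, so its Morse index
is one. A reflection argument reduces nondegeneracy to radial functions, and the
linear forms of Steps 1 and 2 exclude a radial kernel.

Several ingredients come from earlier work. The total positivity of the radial
Riesz kernel for $\alpha\ge2$ is proved in \cite{XZZ}, and we deduce it from the
Euler integral used there and in \cite{FLZ}. Lemma~\ref{lem:ratio} is then the
classical composition argument of \cite{Karlin}. Producing a monotone zero mode
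as the limit of an order-preserving iteration, and testing it against the
dilation mode, follows \cite{XZZ}; monotone modes are also central in
\cite{FLZ}. For a quadratic system, Chen and Wang \cite{CW} prove complete
monotonicity in $|x|^2$ and derive from it a cumulative inequality. This
suggested our use of log-convexity, which, unlike complete monotonicity, survives
noninteger powers. Variational arguments on cones of monotone functions appear
in \cite{ST,BNW}, and monotone quotients are combined with Pohozaev identities in
ODE uniqueness proofs such as \cite{SW}. What we add is the construction of the
third solution $v$ and its comparison with $u_1$ and $u_2$.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Theorem~\ref{thm:symmetry} is proved in Section~\ref{sec:symmetry}. The three
steps occupy Sections~\ref{sec:cones}, \ref{sec:uniqueness} and
\ref{sec:nondegeneracy}.

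\section{Preliminaries}\label{sec:prelim}

We always assume \eqref{eq:p-range}. Functions are real, and an integral without
a domain is taken over $\RN$. We write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the scalar product and norm of $H^1=H^1(\RN)$, and $\|\cdot\|_t$
for the norm of $L^t$. A radial function is identified with its profile in
$r=|x|>0$. Elements of the radial subspace $H^1_r$ are continuous for $r>0$, and
convergence in $H^1_r$ implies pointwise convergence there.

Put
\[
 q=\frac{2Np}{N+\alpha}\in\Bigl(2,\frac{2N}{N-2}\Bigr),\qquad
 \ell=\frac{2N}{N-\alpha},\qquad\text{so that}\quad \frac1\ell+\frac pq=1 .
\]
The embedding $H^1\subset L^q$ is continuous, and it is compact on $H^1_r$
\cite{Strauss}. For $g\in L^{q/p}$ we have
\begin{equation}\label{eq:HLS}
 \|I_\alpha*g\|_\ell\le C\|g\|_{q/p},\qquad \int(I_\alpha*g)g\ge0,
\end{equation}
by the Hardy--Littlewood--Sobolev inequality and the positive definiteness of
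$I_\alpha$ \cite{LL}. In particular
\[
 \cD(v)=\int(I_\alpha*|v|^p)|v|^p
\]
is of class $C^1$ on $L^q$.

Let $\cG$ be the kernel of $(-\Delta+1)^{-1}$. In terms of the heat kernel
$h_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$,
\begin{equation}\label{eq:heat}
 \cG=\int_0^\infty e^{-t}h_t\dd t,\qquad
 I_\alpha=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}h_t\dd t .
\end{equation}
Thus $\cG>0$ and $\int\cG=1$. For $0\le v\in H^1$, the function
$(I_\alpha*v^p)v^{p-1}$ lies in $L^{q/(q-1)}\subset H^{-1}$. Therefore
\begin{equation}\label{eq:T}
 Tv=\cG*\bigl((I_\alpha*v^p)v^{p-1}\bigr)\in H^1,\qquad
 \cD'(v)\phi=2p\langle Tv,\phi\rangle\quad(\phi\in H^1),
\end{equation}
and $v$ solves \eqref{eq:choquard} exactly when $Tv=v$. A nonzero nonnegative
solution is positive, since $\cG>0$.

The only result on \eqref{eq:choquard} that we quote is the following.

\begin{lemma}[{\cite[Propositions 3.1 and 4.1]{MVS13}}]\label{lem:MVS}
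Every solution $u\in H^1$ of \eqref{eq:choquard} belongs to
$L^1\cap C^2\cap W^{2,t}$ for all $1<t<\infty$, and satisfies the Pohozaev
identity
\[
 \frac{N-2}2\int|\nabla u|^2+\frac N2\int u^2=\frac{N+\alpha}{2p}\,\cD(u).
\]
\end{lemma}

Since also $\|u\|^2=\cD(u)$, every solution satisfies
\begin{equation}\label{eq:theta}
 \int|\nabla u|^2=\theta\int u^2,\qquad
 \theta=\frac{Np-N-\alpha}{N+\alpha-(N-2)p}.
\end{equation}
For a positive solution $u$ we write
\[
 A=I_\alpha*u^p,\qquad V=Au^{p-2},\qquad F=Au^{p-1},
\]
so that $-\Delta u+u=Vu=F$ and $u=\cG*F$. By Lemma~\ref{lem:MVS}, the functions
$u$, $A$ and $F$ are bounded and continuous, and $u$ vanishes at infinity.
Moreover,
\begin{equation}\label{eq:Hardy}
 \int V\phi^2\le\|\phi\|^2\qquad(\phi\in H^1).
\end{equation}
Indeed, for $\phi\in C_c^\infty$, testing the equation with $\phi^2/u$ gives
$\|\phi\|^2-\int V\phi^2=\int u^2|\nabla(\phi/u)|^2$. The general case follows
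from Fatou's lemma.

\section{Radial symmetry and strict radial decrease}\label{sec:symmetry}

We use moving planes. The use of \eqref{eq:Hardy} when $p<2$ is due to
\cite{FLZ}.

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Fix a unit vector $e$. For $\mu\in\R$, let $\Sigma_\mu=\{x\cdot e>\mu\}$, let
$x^\mu$ be the reflection of $x$ in $\partial\Sigma_\mu$, and let
$u_\mu,A_\mu,V_\mu$ be the reflected functions. For $x\in\Sigma_\mu$,
\begin{equation}\label{eq:reflection}
 A(x)-A_\mu(x)=\int_{\Sigma_\mu}\bigl(I_\alpha(x-y)-I_\alpha(x^\mu-y)\bigr)
 \bigl(u(y)^p-u_\mu(y)^p\bigr)\dd y,
\end{equation}
and the kernel lies between $0$ and $I_\alpha(x-y)$. Put
$\Omega_\mu=\{x\in\Sigma_\mu:u>u_\mu\}$, and let $m$ be the finite measure
$(u^q+A^\ell)\dd x$.

\emph{Step 1. There is $\varepsilon>0$ such that $\Omega_\mu=\varnothing$ whenever
$m(\Omega_\mu)<\varepsilon$.}
Let $\phi=(u-u_\mu)\1_{\Omega_\mu}\in H^1$ and $J=pI_\alpha*(u^{p-1}\phi)\ge0$.
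By \eqref{eq:reflection}, $A-A_\mu\le J$ in $\Sigma_\mu$. The map
$t\mapsto t^{p-1}$ is concave for $p<2$ and convex for $p\ge2$, so on
$\Omega_\mu$
\[
 Au^{p-1}-A_\mu u_\mu^{p-1}\le u^{p-1}J+(p-1)W\phi,\qquad
 W=\begin{cases}V_\mu,&p<2,\\ V,&p\ge2.\end{cases}
\]
Test the difference of the equations for $u$ and $u_\mu$ with $\phi$. By
\eqref{eq:HLS} and the H\"older and Sobolev inequalities,
\[
 \|\phi\|^2\le C\,m(\Omega_\mu)^{2(p-1)/q}\|\phi\|^2+(p-1)\int W\phi^2 .
\]
If $p<2$, then \eqref{eq:Hardy} for $u_\mu$ bounds the last term by
$(p-1)\|\phi\|^2$, and $p-1<1$. If $p\ge2$, H\"older's inequality bounds it by
$C\,m(\Omega_\mu)^{1/\ell}\|\phi\|^2$. The constants do not depend on $\mu$, so
$\phi=0$ when $m(\Omega_\mu)$ is small.

\emph{Step 2. The limit position.}
Suppose that $\Omega_\mu=\varnothing$ and $u\not\equiv u_\mu$. Then $A\le A_\mu$
in $\Sigma_\mu$ by \eqref{eq:reflection}, so $(-\Delta+1)(u_\mu-u)\ge0$ there.
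The strong maximum principle and Hopf's lemma give
\begin{equation}\label{eq:strict}
 u<u_\mu\ \text{ in }\Sigma_\mu,\qquad \partial_eu<0\ \text{ on }\partial\Sigma_\mu .
\end{equation}
By Step 1, $\Omega_\mu=\varnothing$ for large $\mu$. Let $\mu_0$ be the infimum of
those $\mu$ for which $\Omega_{\mu'}=\varnothing$ for all $\mu'\ge\mu$. It is
finite because $u>0$ vanishes at infinity, and $\Omega_{\mu_0}=\varnothing$ by
continuity. If $u\not\equiv u_{\mu_0}$, then \eqref{eq:strict} shows that
$\1_{\Omega_\mu}\to0$ almost everywhere as $\mu\to\mu_0$. Hence
$m(\Omega_\mu)\to0$, and Step 1 contradicts the choice of $\mu_0$. Thus
$u\equiv u_{\mu_0}$.

For $\mu>\mu_0$ we have $u\not\equiv u_\mu$, since otherwise $u$ would be periodic
in the direction $e$. By \eqref{eq:strict}, $\partial_eu<0$ in $\Sigma_{\mu_0}$,
and by symmetry $\partial_eu>0$ in the opposite open half-space. A maximum point
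$x_0$ of $u$ therefore lies on $\partial\Sigma_{\mu_0}$. As $e$ was arbitrary,
$u$ is radial about $x_0$ and has negative radial derivative.
\end{proof}

From now on, a \emph{radial solution} is a positive solution centered at the
origin. For such a solution we put $w_u=-u'/u$.

\begin{lemma}\label{lem:slope}
Every radial solution satisfies $0<w_u(r)\le C\min\{r,1\}$ for all $r>0$.
\end{lemma}

\begin{proof}
For $r\le1$ the bound holds because $u\in C^2$ is positive and $u'(0)=0$. The
equation for $u$ gives
\[
 w_u'=w_u^2-\frac{N-1}r\,w_u-1+V .
\]
Hence $w_u'\ge w_u^2/2$ wherever $r\ge1$ and $w_u\ge2N$. If $w_u$ reached $2N$ in
$[1,\infty)$, it would blow up at a finite radius, which is impossible.
\end{proof}

\section{Invariant cones}\label{sec:cones}

In the rest of the paper $2\le\alpha<N$. The restriction $\alpha\ge2$ enters only
through the next lemma.

\subsection{Convolution preserves monotone quotients}

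\begin{lemma}\label{lem:ratio}
Let $K$ be $I_\alpha$ or $\cG$. Let $g>0$ be radial and continuous, with $K*g$
finite, and let $f\ge0$ be radial and nonincreasing. Then
$\bigl(K*(fg)\bigr)/(K*g)$ is nonincreasing, as a function with values in
$[0,\infty]$.
\end{lemma}

\begin{proof}
We first show that there are positive continuous functions $a,b$ and a number
$\delta\ge0$ such that, for every radial $\rho\ge0$,
\begin{equation}\label{eq:factor}
 (K*\rho)(r)=\int_0^\infty k(r,t)
 \Bigl(\int_0^\infty k(s,t)\rho(s)s^{N-1}\dd s\Bigr)b(t)\dd t,
\end{equation}
where $k(r,t)=a(r)(1-r^2/t^2)^\delta$ for $r<t$ and $k(r,t)=0$ for $r\ge t$.

For $K=\cG$, this is the variation of constants formula for the radial equation
$-\Delta v+v=\rho$. In it $\delta=0$, the function $a$ is the radial solution of
$\Delta a=a$ with $a(0)=1$, and $b(t)=t^{1-N}a(t)^{-2}$.

For $K=I_\alpha$, put $\beta=(N-\alpha)/2$ and $\delta=\alpha/2-1\ge0$. If $s<r$,
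the classical formulas \cite[3.665.2 and 9.111]{GR} give, with positive constants
depending only on $N$ and $\alpha$,
\begin{align*}
 \int_{\mathbb S^{N-1}}|re_1-s\xi|^{-2\beta}\dd\xi
 &=C\,r^{-2\beta}\,{}_2F_1\Bigl(-\delta,\beta;\frac N2;\frac{s^2}{r^2}\Bigr)\\
 &=C'r^{-2\beta}\int_0^1y^{\beta-1}(1-y)^\delta\Bigl(1-\frac{s^2}{r^2}y\Bigr)^\delta\dd y\\
 &=2C'\int_r^\infty\Bigl(1-\frac{r^2}{t^2}\Bigr)^\delta
 \Bigl(1-\frac{s^2}{t^2}\Bigr)^\delta t^{-2\beta-1}\dd t .
\end{align*}
The last step is the substitution $y=r^2/t^2$. The left side is symmetric in $r$
and $s$, so \eqref{eq:factor} holds with $a=1$ and $b$ a multiple of
$t^{-2\beta-1}$.

Next, for $r_1<r_2$ and $t_1<t_2$,
\begin{equation}\label{eq:TP2}
 k(r_1,t_1)k(r_2,t_2)-k(r_1,t_2)k(r_2,t_1)\ge0 .
\end{equation}
If $t_1\le r_2$, the second product vanishes. Otherwise \eqref{eq:TP2} follows
from $\delta\ge0$ and
\[
 (t_1^2-r_1^2)(t_2^2-r_2^2)-(t_2^2-r_1^2)(t_1^2-r_2^2)=(r_2^2-r_1^2)(t_2^2-t_1^2).
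\]

By monotone convergence we may assume that $f$ is bounded. Let $\nu$ be a measure
on $(0,\infty)$ such that $Z(r)=\int k(r,t)\dd\nu(t)$ is positive and finite, and
let $\bar f(r)=Z(r)^{-1}\int k(r,t)f(t)\dd\nu(t)$. For $r_1<r_2$, the quantity
$Z(r_1)Z(r_2)\bigl(\bar f(r_1)-\bar f(r_2)\bigr)$ equals
\[
 \iint_{t_1<t_2}\bigl(f(t_1)-f(t_2)\bigr)
 \bigl(k(r_1,t_1)k(r_2,t_2)-k(r_1,t_2)k(r_2,t_1)\bigr)\dd\nu(t_1)\dd\nu(t_2)\ge0 .
\]
Thus averaging against $k$ preserves monotonicity. The same is true for the
transposed kernel, which also satisfies \eqref{eq:TP2}. By \eqref{eq:factor}, the
quotient $\bigl(K*(fg)\bigr)/(K*g)$ is obtained from $f$ by two such averages.
\end{proof}

\subsection{Convolution preserves log-convexity in the squared radius}

We say that $g$ is \emph{log-convex in $|x|^2$} if $g(x)=\gamma(|x|^2)$, where
$\gamma$ is positive and $\log\gamma$ is convex on $(0,\infty)$. Products and
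positive powers preserve this property. So do sums and integrals with positive
weights, by H\"older's inequality.

\begin{lemma}\label{lem:logconvex}
Let $K$ be $I_\alpha$ or $\cG$. Suppose that $g$ is log-convex in $|x|^2$, that
$g\in L^n$ for some $n\ge1$, and that $K*g$ is finite almost everywhere. Then
$K*g$ is log-convex in $|x|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:heat} and scaling, it suffices to prove that $h*g$ is log-convex in
$|x|^2$, where $h(z)=\pi^{-N/2}e^{-|z|^2}$. For $|x|^2=\sigma$, let $P_\sigma$ be
the image of $h(z)\dd z$ under $z\mapsto|x-z|^2$. Then
\[
 (h*g)(x)=\Phi(\sigma):=\int_0^\infty\gamma\dd P_\sigma ,
\]
and $\Phi$ is positive and continuous. A Gaussian integration gives the Laplace
transform of this noncentral $\chi^2$ law:
\[
 \int_0^\infty e^{-\lambda y}\dd P_\sigma(y)=(1+\lambda)^{-N/2}e^{-\sigma\lambda/(1+\lambda)}
 \qquad(\lambda\ge0).
\]
Fix $\tau>0$. Since $(1+\lambda)^{-1}$ is the Laplace transform of $e^{-y}\dd y$,
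the function
\[
 e^{-\tau\lambda/(1+\lambda)}=e^{-\tau}\sum_{j\ge0}\frac{\tau^j}{j!}(1+\lambda)^{-j}
\]
is the Laplace transform of a probability measure $\nu$ on $[0,\infty)$.
Consequently $P_{\sigma+\tau}=P_\sigma*\nu$ and $P_{\sigma+2\tau}=P_\sigma*\nu*\nu$.

For $y>0$ and $s,s'\ge0$, convexity of $\log\gamma$ gives
$\gamma(y+s)\gamma(y+s')\le\gamma(y)\gamma(y+s+s')$. Integrating in $s$ and $s'$,
we find
\[
 \int\gamma(y+s)\dd\nu(s)\le\gamma(y)^{1/2}
 \Bigl(\iint\gamma(y+s+s')\dd\nu(s)\dd\nu(s')\Bigr)^{1/2}.
\]
Now integrate against $\dd P_\sigma(y)$ and apply the Cauchy--Schwarz inequality.
The result is $\Phi(\sigma+\tau)^2\le\Phi(\sigma)\Phi(\sigma+2\tau)$, so
$\log\Phi$ is convex.
\end{proof}

\subsection{Every invariant cone contains a solution}

An \emph{invariant cone} is a closed convex cone $\cC\subset H^1_r$ of nonnegative
functions with $T\cC\subset\cC$. An intersection of invariant cones is an
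invariant cone.

\begin{lemma}\label{lem:cones}
Let $u$ be a radial solution. The following sets are invariant cones:
\begin{align*}
 \cM_u&=\{v\in H^1_r: v\ge0,\ v/u\text{ is nonincreasing}\},\\
 \cL&=\{v\in H^1_r: v\text{ is log-convex in }|x|^2\}\cup\{0\}.
\end{align*}
\end{lemma}

\begin{proof}
Both sets are convex cones. They are closed because their defining inequalities
pass to pointwise limits; note that a nonnegative limit of log-convex functions
is either positive or identically zero. Applying Lemma~\ref{lem:logconvex} twice
gives $T\cL\subset\cL$.

Let $v=uf\in\cM_u$. By Lemma~\ref{lem:ratio} with $g=u^p$, the function
$f_1=(I_\alpha*v^p)/A$ is nonincreasing. Then
\[
 \frac{Tv}u=\frac{\cG*(f_1f^{p-1}F)}{\cG*F}
\]
is nonincreasing by Lemma~\ref{lem:ratio} with $g=F$.
\end{proof}

\begin{proposition}\label{prop:cone}
Every invariant cone $\cC\ne\{0\}$ contains a radial solution that maximizes
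$\cD(v)/\|v\|^{2p}$ on $\cC\setminus\{0\}$.
\end{proposition}

\begin{proof}
The set $\{v\in\cC:\|v\|\le1\}$ is weakly compact. On it $\cD$ is weakly
continuous, because $H^1_r\subset L^q$ is compact. Hence $\cD$ attains a maximum
$d>0$ at some $v$, and $\|v\|=1$ by homogeneity. For $t\ge0$ we have
$v+tTv\in\cC$, so
\[
 \cD(v+tTv)\le d\,\|v+tTv\|^{2p},
\]
with equality at $t=0$. Differentiate at $t=0$, using \eqref{eq:T} and
$\langle v,Tv\rangle=d$. This gives $\|Tv\|^2\le d^2$, and therefore
$\|Tv-dv\|^2=\|Tv\|^2-d^2\le0$. Thus $Tv=dv$, and $d^{-1/(2p-2)}v$ is a nonzero
fixed point of $T$.
\end{proof}

\section{A cumulative inequality and global uniqueness}\label{sec:uniqueness}

The next lemma is the place where log-convexity is used.

\begin{lemma}\label{lem:key}
Let $v\in\cL$ be a radial solution. If $\phi,\psi\in H^1_r$ and $\phi\psi/v^2$ is
nonincreasing, then
\begin{equation}\label{eq:key}
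 \int\nabla\log v\cdot\nabla(\phi\psi)\ge2\theta\int\phi\psi .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla\log v=-\omega(|x|)\,x$, so that $\omega=w_v/r$. Since $v\in\cL$, the
function $\omega$ is nonincreasing. With $V$ the potential of $v$, put
\[
 E=-\Delta\log v=N\omega+r\omega'=V-1+w_v^2 .
\]
By \eqref{eq:Hardy} and Lemma~\ref{lem:slope}, both sides of
\begin{equation}\label{eq:E}
 \int E\phi\psi=\int\nabla\log v\cdot\nabla(\phi\psi)
\end{equation}
converge absolutely and are continuous on $H^1\times H^1$. The identity holds for
test functions, and hence for all $\phi,\psi\in H^1$. In particular,
$\int Ev^2=2\theta\int v^2$ by \eqref{eq:theta}.

Fix $R>0$. The vector field $(\omega(|x|)-\omega(R))\,x$ is of class $C^1$,
vanishes on $\partial B_R$, and has divergence $E-N\omega(R)$. Since $\omega$ and
$v$ are nonincreasing,
\[
 \int_{B_R}\bigl(E-N\omega(R)\bigr)v^2
 =-\int_{B_R}\bigl(\omega(|x|)-\omega(R)\bigr)\,x\cdot\nabla(v^2)\ge0 .
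\]
Therefore
\[
 \bar E(R):=\frac{\int_{B_R}Ev^2}{\int_{B_R}v^2}\ge N\omega(R)\ge E(R).
\]
The derivative $\bar E'$ has the sign of $E-\bar E$, so $\bar E$ is nonincreasing.
Its limit at infinity is $2\theta$. We obtain the cumulative inequality
\begin{equation}\label{eq:cumulative}
 \int_{B_R}(E-2\theta)v^2\ge0\quad(R>0),\qquad \int(E-2\theta)v^2=0 .
\end{equation}

Let $f=\phi\psi/v^2$, and write $f=\int_\R(\1_{\{f>t\}}-\1_{\{t<0\}})\dd t$. Up to
a null set, each $\{f>t\}$ is empty, a centered ball, or $\RN$. Fubini's theorem
and \eqref{eq:cumulative} give
\[
 \int(E-2\theta)\phi\psi=\int_\R\Bigl(\int_{\{f>t\}}(E-2\theta)v^2\dd x\Bigr)\dd t\ge0 .
\]
By \eqref{eq:E}, this is \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:unique}
There is exactly one radial solution. It belongs to $\cL$, and it maximizes
$\cD(v)/\|v\|^{2p}$ on $H^1\setminus\{0\}$.
\end{proposition}

\begin{proof}
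Proposition~\ref{prop:cone}, applied to the cone of all nonnegative functions in
$H^1_r$, gives a radial solution. It is a maximizer on all of
$H^1\setminus\{0\}$, because symmetric decreasing rearrangement does not decrease
$\cD$ and does not increase $\|\cdot\|$, by the Riesz and P\'olya--Szeg\H o
inequalities \cite{LL}.

Let $u_1,u_2$ be radial solutions, possibly equal. By Lemma~\ref{lem:slope}, the
invariant cone $\cL\cap\cM_{u_1}\cap\cM_{u_2}$ contains $e^{-t|x|^2}$ for large
$t$. By Proposition~\ref{prop:cone} it contains a radial solution $v$.

Let $u$ be $u_1$ or $u_2$. Since $v/u$ is nonincreasing, $w_v\ge w_u>0$. Apply
Lemma~\ref{lem:key} with $\phi=u$ and $\psi=-u$, and then use \eqref{eq:theta}
for $u$:
\[
 \int w_vw_u\,u^2\le\theta\int u^2=\int w_u^2\,u^2 .
\]
Hence $w_v=w_u$, that is, $v=cu$ for some $c>0$. Since $T$ is homogeneous of
degree $2p-1\neq1$, we have $c=1$. Thus $u_1=v=u_2$, and this function lies in
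$\cL$.
\end{proof}

Together with Theorem~\ref{thm:symmetry}, this proves the existence and
uniqueness assertions of Theorem~\ref{thm:main}.

\section{The Morse index and full nondegeneracy}\label{sec:nondegeneracy}

Let $u$ be the radial solution. The bilinear form of $L_{+,u}$ is
$\cQ(\phi,\psi)=\langle\phi,\psi\rangle-\cB(\phi,\psi)$, where
\[
 \cB(\phi,\psi)=(p-1)\int V\phi\psi+p\int\bigl(I_\alpha*(u^{p-1}\phi)\bigr)u^{p-1}\psi .
\]
We write $\cQ[\phi]=\cQ(\phi,\phi)$, and similarly for $\cB$. By \eqref{eq:HLS} and
\eqref{eq:Hardy}, the form $\cB$ is bounded and nonnegative on $H^1$. Thus
$\cB(\phi,\psi)=\langle S\phi,\psi\rangle$ for a bounded self-adjoint operator
$S\ge0$ on $H^1$, and
\[
 \ker L_{+,u}=\ker(I-S),\qquad Su=(2p-1)u .
\]
In particular, the kernel lies in $u^\perp=\{\phi\in H^1:\langle u,\phi\rangle=0\}$.

\subsection{The index and the symmetry modes}

\begin{lemma}\label{lem:index}
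We have $0\le S\le I$ on $u^\perp$, and $i_-(L_{+,u})=1$.
\end{lemma}

\begin{proof}
Let $\phi=uf\in u^\perp$ with $f$ bounded. Such functions are dense in $u^\perp$,
since they include the projections of all test functions. We have
$\int Au^pf=\langle u,\phi\rangle=0$ and $\cD(u)=\|u\|^2$. Expanding $(1+tf)^p$,
uniformly in $x$, we get
\[
 \frac{\cD(u+t\phi)}{\|u+t\phi\|^{2p}}
 =\frac{\|u\|^2+pt^2\cB[\phi]+O(t^3)}{(\|u\|^2+t^2\|\phi\|^2)^p}
 =\frac{\|u\|^2-pt^2\cQ[\phi]}{\|u\|^{2p}}+O(t^3).
\]
By Proposition~\ref{prop:unique}, $\cQ[\phi]\ge0$. So $\cQ$ is nonnegative on the
hyperplane $u^\perp$, whereas $\cQ[u]=(2-2p)\|u\|^2<0$.
\end{proof}

\begin{lemma}\label{lem:modes}
The derivatives $\partial_{x_j}u$ belong to $\ker L_{+,u}$. Every
$\phi\in\ker L_{+,u}$ satisfies
\begin{equation}\label{eq:orth}
 \int u\phi=0,\qquad\int\nabla u\cdot\nabla\phi=0 .
\end{equation}
\end{lemma}

\begin{proof}
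We first check that $x\cdot\nabla u\in H^1$. The potential $A$ is radial and
nonincreasing, being a convolution of two such functions. Hence so is $F$. Also
$F$ is bounded, and $\int F=\int u<\infty$ because $u=\cG*F$. It follows that
$F\le C(1+|x|)^{-N}$, so $(1+|x|)F\in L^2$ since $N\ge3$. From
$\hat u=\hat F/(1+|\xi|^2)$ we conclude that $x_ju\in H^2$ for every $j$, which
gives $x\cdot\nabla u\in H^1$.

Let $\kappa=(\alpha+2)/(2p-2)$ and $z=\kappa u+x\cdot\nabla u$. The translates
$u(\cdot+\tau e_j)$ solve \eqref{eq:choquard}, and the dilates
$u_\tau=\tau^\kappa u(\tau\,\cdot)$ solve
\[
 -\Delta u_\tau+\tau^2u_\tau=(I_\alpha*u_\tau^p)u_\tau^{p-1}.
\]
Both families are $C^1$ curves in $L^q$, because $\partial_{x_j}u$ and $z$ lie in
$H^1\subset L^q$. By \eqref{eq:HLS}, their Riesz potentials are $C^1$ curves in
$L^\ell$. As $u$ is positive and $C^2$, we may differentiate the equations in
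$\tau$ against test functions. By density,
\[
 \cQ(\partial_{x_j}u,\psi)=0,\qquad\cQ(z,\psi)=-2\int u\psi\qquad(\psi\in H^1).
\]
Taking $\psi=\phi\in\ker L_{+,u}$ in the second identity gives $\int u\phi=0$. The
other half of \eqref{eq:orth} follows from $\langle u,\phi\rangle=0$.
\end{proof}

\subsection{The radial kernel}

\begin{proposition}\label{prop:radial}
$\ker L_{+,u}\cap H^1_r=\{0\}$.
\end{proposition}

\begin{proof}
Let $\cM=\{\phi\in H^1_r:\phi/u\text{ is nonincreasing}\}$, with no sign condition
on $\phi$. This set is closed, and it is stable under adding multiples of $u$.

Suppose first that $\phi=uf\in\cM\cap\ker L_{+,u}$. We have the pointwise identity
\[
 \nabla\log u\cdot\nabla(u\phi)=2\,\nabla u\cdot\nabla\phi+w_uu^2f' .
\]
Since $u\in\cL$, Lemma~\ref{lem:key} applies with $v=\psi=u$. Together with
\eqref{eq:orth}, it yields $\int w_uu^2f'\ge0$. But $w_u>0$ and $f'\le0$, so $f$ is
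constant, and then $\phi=0$ by \eqref{eq:orth}. Hence
\begin{equation}\label{eq:no-monotone}
 \cM\cap\ker L_{+,u}=\{0\}.
\end{equation}

Now let $\psi=uf\in H^1_r$, where $f$ is bounded, nonnegative and nonincreasing.
By Lemma~\ref{lem:ratio}, the function
\[
 \frac{S\psi}u=\frac{\cG*(f_1F)}{\cG*F},\qquad
 f_1=(p-1)f+p\,\frac{I_\alpha*(fu^p)}{I_\alpha*u^p},
\]
is again bounded, nonnegative and nonincreasing. By induction, $S^n\psi\in\cM$ for
all $n$. Choose $c$ with $\psi-cu\in u^\perp$. Then
\[
 S^n(\psi-cu)=S^n\psi-c(2p-1)^nu\in\cM .
\]
Let $\Pi$ be the orthogonal projection of $H^1$ onto $\ker(I-S)$. Since
$0\le S\le I$ on the invariant subspace $u^\perp$, the spectral theorem gives
$S^n(\psi-cu)\to\Pi(\psi-cu)=\Pi\psi$. Thus $\Pi\psi\in\cM$, and $\Pi\psi=0$ by
\eqref{eq:no-monotone}.

Every radial test function is a difference of two such functions $\psi$. Indeed,
its quotient by $u$ is a compactly supported $C^1$ function $f$, and
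$f(r)=\int_r^\infty(f')_--\int_r^\infty(f')_+$. By density, $\Pi$ vanishes on
$H^1_r$.
\end{proof}

\subsection{Reduction to radial functions}

The last step is the Perron--Frobenius argument of \cite{Lenzmann}, carried out
in half-spaces instead of spherical harmonics.

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:unique} and Lemmas~\ref{lem:index} and \ref{lem:modes},
it remains to show that $\phi=0$ whenever $\phi\in\ker L_{+,u}$ is
$L^2$-orthogonal to every $\partial_{x_j}u$.

Fix a unit vector $e$. Let $\Sigma=\{x\cdot e>0\}$, and let $\bar x$ be the
reflection of $x$ in $\partial\Sigma$. The odd function
$\psi(x)=\phi(x)-\phi(\bar x)$ lies in the kernel, and
\begin{equation}\label{eq:odd-orth}
 \int_\Sigma\psi\,\partial_eu=\int\phi\,\partial_eu=0 .
\end{equation}
For any odd $\chi\in H^1$,
\begin{align*}
 \tfrac12\cQ[\chi]={}&\int_\Sigma\bigl(|\nabla\chi|^2+\chi^2-(p-1)V\chi^2\bigr)\\
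 &-p\iint_{\Sigma\times\Sigma}\bigl(I_\alpha(x-y)-I_\alpha(\bar x-y)\bigr)
 (u^{p-1}\chi)(x)\,(u^{p-1}\chi)(y)\dd x\dd y,
\end{align*}
and the kernel in the double integral is strictly positive. The function
$\tilde\psi=|\psi|\operatorname{sgn}(x\cdot e)$ is odd and belongs to $H^1$, hence
to $u^\perp$. If $\psi$ took both signs in $\Sigma$, we would have
$\cQ[\tilde\psi]<\cQ[\psi]=0$, contradicting Lemma~\ref{lem:index}. So $\psi$ has
one sign in $\Sigma$. Since $\partial_eu<0$ there, \eqref{eq:odd-orth} forces
$\psi=0$.

Thus $\phi$ is invariant under every reflection that fixes the origin. It is
therefore radial, and $\phi=0$ by Proposition~\ref{prop:radial}.
\end{proof}

\end{document}
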